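\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Spc}{\Sp_{\mathrm{frct}}}
\newcommand{\SpM}{\Sp_{\mathrm{MHS}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sg}{\Sigma}
\newcommand{\sm}{\setminus}
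\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Semicontinuity via the variation form]{Semicontinuity of the spectrum on
surface singularities via the variation form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the semicontinuity theorem of Borodzik and N\'emethi for
the spectrum of a function on an isolated surface singularity. The variation map
defines a hermitian form on the cohomology of the Milnor fiber, and the indices of
this form count spectral numbers. In a deformation the sum of the nearby forms,
restricted to a subspace of bounded codimension, is induced from the central form.
The bound on the codimension is exactly the error term of the theorem.
\end{abstract}
\maketitle

\section{Introduction}

Varchenko \cite{Va} and Steenbrink \cite{St3} proved by Hodge theory that the
spectrum of an isolated hypersurface singularity is semicontinuous under
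deformations. Borodzik and N\'emethi \cite{BN2} recovered a slightly weaker
statement for plane curves from the Murasugi inequality of knot theory (see
\cite{BNR} for higher dimensions). In \cite{BN3} they went on to treat a function
on any isolated surface singularity, where the surface may be deformed together
with the function. The resulting inequalities, \cite[Theorems 6.4.1 and
6.6.1]{BN3}, contain a topological error term $\Irr_1+\Irr_2$. We know of no other
proof of them.

The length of that proof comes from the homology of the link. The Seifert form
exists only on a subspace of the homology of the Milnor fiber. This `fractured'
form has to be decomposed, shown to be non-degenerate, and subjected to a new
Murasugi inequality for cobordisms. To reach the Hodge spectrum it is then extended
back to the whole homology, using the classification of hermitian variation
structures.

In this note we prove the same inequalities, with the same error term, without any
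of these steps. We work with the variation map, which is defined everywhere, and we
allow the associated hermitian form to be degenerate. The proof has two parts.
Theorem~\ref{thm:index} compares the positive and negative indices of the central
and the nearby forms by counting two codimensions.
Proposition~\ref{prop:hodge} computes the indices on a semistable model. We take
from the literature the Milnor fibration and the standard description of a
degenerating curve; both are stated where they are used. The fractured form appears
only in Section~\ref{ss:frct}, where a formula of linear algebra from \cite{BN1}
translates our indices into the language of \cite{BN3}. The result for the Hodge
spectrum does not depend on that section.

The tools are classical. The operator $\tau$ below is the extension along a path of
Picard--Lefschetz theory, see \cite[Section 6]{La}. The model for
Theorem~\ref{thm:index} is the fact that, on a smooth ambient space, the Seifert
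matrix of an adjacent singularity is a diagonal block of the original one in a
distinguished basis \cite{AGV}. Signatures were related to Hodge numbers in
\cite{St1,Ne}, and Proposition~\ref{prop:hodge} can also be deduced from
\cite[Theorem 6.2.1]{BN3}. The positivity that we use for the eigenvalue $1$ is the
uniform twist property of \cite{EN}; it is used in \cite{BN3} and is written as a
sum of squares in \cite{AAB}. Our contribution is to recognize the error term as a
difference of the coranks of two extension operators, and to arrange the rest so
that no classification is needed.

One constant has to be corrected. In the arXiv text of \cite[Theorem 6.6.1]{BN3} the
term $\Delta_1$ is printed with the numbers of cycles of the resolution graphs,
whereas the argument given there yields the sums of the genera. We prove the latter
version, and Example~\ref{ex:misprint} shows that the printed one is false.

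\bigskip

Homology and cohomology have complex coefficients. Elements of a spectrum are
counted with multiplicities. For a possibly degenerate hermitian form, $n_+$ and
$n_-$ are the maximal dimensions of a positive and of a negative definite subspace.
We write $\ii=\sqrt{-1}$.

\section{The variation form -- Generalities}

\subsection{Tubes}\label{ss:tubes}
Let $X$ be a complex surface with isolated singularities, closed in a neighborhood
of a closed ball $B\subset\C^d$, and let $f$ be a holomorphic function on $X$.
Singular points of $X$ always count as critical points of $f$. Let
$D\subset\C$ be the closed disk of radius $\eta$ around $0$.

\begin{definition}\label{def:tube}
The set $N=X\cap B\cap f^{-1}(D)$ is a \emph{tube} if it contains finitely many
critical points of $f$, none of them on $\p B$ or over $\p D$, and all the fibers
over $D$ are transverse to $\p B$.
\end{definition}

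The boundary $\p N$ is the union of $N\cap f^{-1}(\p D)$ and $\p_hN:=N\cap\p B$. By
Ehresmann's theorem, $N$ is a fiber bundle over the set of regular values, and
$\p_hN$ is a trivial bundle over $D$. We fix a trivialization of the latter; it is
unique up to homotopy.

The basic example is the \emph{Milnor tube} of an isolated critical point $x$ with
$f(x)=0$, see \cite{Mi,Le,CSS}. Here $B$ is a small ball around $x$, so that
$X\cap B$ is a cone over the link $M=X\cap\p B$, and $\eta$ is small compared to
$B$. This tube is contractible, and the flow of Milnor's vector field shows that
\begin{equation}\label{eq:retract}
X\cap B\cap\{|f|\ge\eta\}\ \text{ deformation retracts onto }\
X\cap\p B\cap\{|f|\ge\eta\}.
\end{equation}
The same flow identifies $\p N$ and its fibration with $M$ and its Milnor open
book. For any tube which satisfies \eqref{eq:retract}, excision gives
\begin{equation}\label{eq:ball}
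H_2(N,\p N)\cong H_2(X\cap B,X\cap\p B).
\end{equation}
In particular, $\dim H_2(N,\p N)=b_1(M)$ for a Milnor tube.

\subsection{Extension along a loop}
Let $N$ be a tube, $\Sg\subset N$ the fiber over a regular value $*$, and
\[A=H_1(\Sg,\p\Sg).\]
Let $\ell$ be a loop of regular values based at $*$. Parallel transport along
$\ell$, chosen compatible with the trivialization of $\p_hN$, is a map
$\phi\colon[0,1]\times\Sg\to N$. It starts at the identity and ends at a
diffeomorphism $h_\ell$ of $\Sg$ which fixes $\p\Sg$ pointwise. For a relative
cycle $a$ put
\begin{align*}
V_\ell a&=[h_\ell a-a]\in H_1(\Sg),\\
\tau_\ell a&=[\phi([0,1]\times a)]\in H_2(N,\Sg\cup\p_hN)=H_2(N,\Sg).
\end{align*}
The last equality holds because $\p_hN\cong\p\Sg\times D$ retracts onto $\p\Sg$.
These maps on $A$ depend only on the homotopy class of $\ell$. If $\ell'\ell''$
denotes $\ell'$ followed by $\ell''$, then by construction
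\begin{equation}\label{eq:tau}
\p\circ\tau_\ell=V_\ell,\qquad
\tau_{\ell'\ell''}=\tau_{\ell'}+\tau_{\ell''}\circ(h_{\ell'})_*.
\end{equation}
We write $h$, $V$, $\tau$ when $\ell$ is the counterclockwise circle $\p D$, joined
to $*$ by an arc of regular values. Transport along the arc identifies these maps
with the ones for a base point on $\p D$.

\begin{lemma}\label{lem:coker}
For every tube, $\coker\tau\cong H_2(N,\p N)$.
\end{lemma}
\begin{proof}
Take $*\in\p D$. Then $\phi$ is a relative homeomorphism from
$([0,1],\{0,1\})\times(\Sg,\p\Sg)$ to $(\p N,\Sg\cup\p_hN)$. Hence
$H_2(\p N,\Sg)\cong A$ and $H_1(\p N,\Sg)\cong H_0(\Sg,\p\Sg)$. The last group
vanishes, as $\Sg\subset\C^d$ has no closed component. So the exact sequence of the
triple $(N,\p N,\Sg)$ reads
\[A\xrightarrow{\ \tau\ }H_2(N,\Sg)\to H_2(N,\p N)\to0.\qedhere\]
\end{proof}

\subsection{The hermitian forms of a tube}
Let $T$ denote the action of $h$ both on $A$ and on $H_1(\Sg)$, and let
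$j\colon H_1(\Sg)\to A$ be the natural map. The bilinear intersection pairing
$H_1(\Sg)\times A\to\C$, $(x,a)\mapsto x\cdot a$, is perfect and $T$-invariant.

By duality we identify $A$ with $H^1(\Sg)$ and $H_1(\Sg)$ with $H^1(\Sg,\p\Sg)$. In
terms of closed $1$-forms, $T=(h^{-1})^*$, $Va=Ta-a$ and
$x\cdot a=\int_\Sg x\wedge a$. Therefore
\begin{equation}\label{eq:ident}
jV=T-I,\qquad Vj=T-I,\qquad VT=TV,\qquad Va\cdot Tb=Vb\cdot a.
\end{equation}
For the last identity, note that both sides equal $\int_\Sg a\wedge(b-Tb)$.

\begin{definition}
The \emph{variation form} of the tube is $Q(a,b)=Va\cdot\ol b$, where $a,b\in A$.
For $|z|=1$ we consider the hermitian form
\[Q_z(a,b)=(1-z)\,Q(a,b)+(1-\ol z)\,\ol{Q(b,a)}.\]
\end{definition}

By \eqref{eq:ident} we have $\ol{Q(b,a)}=T^{-1}Va\cdot\ol b$. Since
$1-\ol z=-\ol z(1-z)$, we obtain
\begin{equation}\label{eq:Qz}
Q_z(a,b)=(1-z)\,\big((I-\ol zT^{-1})Va\big)\cdot\ol b.
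\end{equation}
In particular $Q_z$ is $T$-invariant, and its radical contains $\ker V$.

\section{Singular fibers and indices}

\subsection{The index inequality}
Let $N$ be a tube and let $x_1,\dots,x_k$ be the critical points of $f$ on
$N\cap f^{-1}(0)$. Let $M_i$ be the link of $(X,x_i)$ and $Q^i_z$ the hermitian
form of the Milnor tube at $x_i$. The following result contains all the topology
behind semicontinuity.

\begin{theorem}\label{thm:index}
Set $\delta=\dim H_2(N,\p N)-\sum_{i=1}^kb_1(M_i)$. Then $\delta\ge0$, and for
every $z$ with $|z|=1$ and either sign,
\[n_\pm(Q_z)\ge\sum_{i=1}^kn_\pm(Q^i_z)-\delta.\]
\end{theorem}
\begin{proof}
Choose disjoint Milnor tubes $N_i\subset B_i$ at the points $x_i$, over a common
small disk $D'$. Take $*\in\p D'$ and put $\Sg_i=\Sg\cap B_i$. Choose a closed
topological disk $D''$ inside $D$ which meets $D'$ only at $*$ and has all the
non-zero critical values in its interior. Let $\ell'$, $\ell''$ be the boundary
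loops of $D'$, $D''$, and let $N'$, $N''$ be the parts of $N$ over these disks.

The deformation retraction of $D$ onto $D'\cup D''$ lifts to $N$, and
$N'\cap N''=\Sg$. Hence
\[H_2(N,\Sg)=R'\oplus R'',\qquad R'=H_2(N',\Sg),\quad R''=H_2(N'',\Sg).\]
We have $\tau=\tau_{\ell'\ell''}$. As $\tau_{\ell'}$ takes values in $R'$ and
$\tau_{\ell''}$ in $R''$, formula \eqref{eq:tau} shows that the $R'$-component of
$\tau$ is $\tau_{\ell'}$.

Outside the interiors of the balls $B_i$, the map $N'\to D'$ is a trivial bundle.
Use a trivialization of it, extending the one on $\p_hN$, for the transport along
$\ell'$. Retracting this part of $N'$ into $\Sg$ and excising it, we get
\[R'=\bigoplus_iH_2(N_i,\Sg_i),\qquad\tau_{\ell'}=\tau^\loc\circ r.\]
Here $r\colon A\to\bigoplus_iH_1(\Sg_i,\p\Sg_i)$ is the restriction, and the
superscript $\loc$ denotes the direct sum of the corresponding objects for the
tubes $N_i$. Since $\ker\tau^\loc\subset\ker V^\loc$ lies in the radical of
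$Q^\loc_z$, this form descends to a form $P$ on $\im\tau^\loc$, with
$n_\pm(P)=\sum_in_\pm(Q^i_z)$.

Now let $K=\tau^{-1}(R')\subset A$. For $a,b\in K$ we have $\tau a=\tau^\loc ra$,
and so
\[Q(a,b)=(\p\tau a)\cdot\ol b=(V^\loc ra)\cdot\ol{rb}=Q^\loc(ra,rb).\]
Thus $Q_z(a,b)=P(\tau a,\tau b)$ on $K$. Consider the inclusions
\[R'\cap\im\tau=\tau(K)\ \subset\ \im\tau^\loc\ \subset\ R'.\]
By Lemma~\ref{lem:coker} for $N$, the codimension of $\tau(K)$ in $R'$ is at most
$\dim H_2(N,\p N)$. By the same lemma for the $N_i$, the codimension of
$\im\tau^\loc$ in $R'$ equals $\sum_ib_1(M_i)$. Hence $\tau(K)$ has codimension at
most $\delta$ in $\im\tau^\loc$. Restriction to a subspace lowers an index by at
most the codimension, so
\[n_\pm(Q_z)\ge n_\pm(Q_z|_K)=n_\pm(P|_{\tau(K)})\ge n_\pm(P)-\delta.\qedhere\]
\end{proof}

\section{The spectrum of a germ}

In this section $N$ is the Milnor tube of a germ $f\colon(X,x)\to(\C,0)$ with an
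isolated critical point.

\subsection{Review of the mixed Hodge structure}\label{ss:MHS}
Take an embedded resolution of $f^{-1}(0)\subset X$ with exceptional curve $E$. Let
$c$ be the first Betti number of the dual graph of $E$, and $g$ the sum of the
genera of its components. These numbers depend only on $(X,x)$. The Hodge numbers
of $H^1(E)$ are $h^{1,0}=h^{0,1}=g$ and $h^{0,0}=c$.

Let $m$ be a common multiple of the multiplicities of $f$ along the components of
$E$. Make the base change $u^m=f$ and normalize. The fiber $\{u=0\}$ is then a
reduced nodal curve, consisting of a compact curve $C$ and of one disk for each
branch of $f^{-1}(0)$. The cyclic covering group acts on $C$ with quotient $E$.
Near a node $e$ the total space has the form $\xi\zeta=u^{m_e}$ with $m_e\ge1$. The
nearby fiber of $u$ is $\Sg$, with monodromy $h^m$. It contains pairwise disjoint
vanishing circles $\gamma_e$, one for each node, and every component of $\p\Sg$ is
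parallel to one of them. Let $Z\subset H_1(\Sg)$ be their span, and set
\[W_0=jZ\ \subset\ W_1=\{a\in A\colon Z\cdot a=0\}\ \subset\ W_2=A.\]
We use the following standard facts. The first is the Picard--Lefschetz formula
\cite{AGV}. The other two are the construction of \cite{St1,St2} for fibers of
dimension one (see also \cite{Ha,MM} for expositions).

\begin{itemize}
\item[(S1)] The variation map of $h^m$ is
$V_ma=\sum_em_e(\gamma_e\cdot a)\,\gamma_e$.
\item[(S2)] The spaces $Z$, $W_0$, $W_1$ are $T$-invariant. Collapsing the circles
$\gamma_e$ identifies $W_1$ with $H^1(C)$, on which $T$ acts as a generator of the
covering group. It identifies $W_1/W_0$ with $H^1(\widetilde C)$, where
$\widetilde C$ is the normalization of $C$, compatibly with the intersection forms.
\item[(S3)] The mixed Hodge structure of $A=H^1(\Sg)$ has weight filtration
$W_\bullet$ and induces the usual structure on $H^1(C)$. In particular $W_0$ has
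type $(0,0)$. The quotient $W_2/W_1$ has type $(1,1)$.
\end{itemize}

We denote generalized eigenspaces of $T$ by a subscript $\lambda$, and the Hodge
filtration by $F$.

\begin{definition}
For $0<\alpha\le1$ and $\lambda=e^{-2\pi\ii\alpha}$, the \emph{Hodge spectrum}
$\SpM\subset(0,2]$ contains $\alpha$ with multiplicity $\dim\Gr_F^1A_\lambda$, and
$\alpha+1$ with multiplicity $\dim\Gr_F^0A_\lambda$.
\end{definition}

This is the normalization of \cite{BN3}: a plane node has spectrum $\{1\}$ and a
plane cusp has spectrum $\{5/6,7/6\}$.

\subsection{Indices and the Hodge spectrum}

\begin{proposition}\label{prop:hodge}
Let $0<s<1$, and suppose that $z=e^{2\pi\ii s}$ is not an eigenvalue of $T$. Then
\begin{align*}
|\SpM\cap(s,s+1)|&=n_+(Q_z)+g,\\
|\SpM\sm[s,s+1]|&=n_-(Q_z)+g+c.
\end{align*}
\end{proposition}
\begin{proof}
Call a spectral number \emph{inner} if it lies in $(s,s+1)$, and \emph{outer}
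otherwise. As $T$ is real, $\ol z$ is not an eigenvalue either, so $s$ and $s+1$
are not spectral numbers. The circles $\gamma_e$ are disjoint, so (S1) gives
\begin{equation}\label{eq:square}
V_m(T^m-I)=V_m\,j\,V_m=0.
\end{equation}
Applying $j$ we get $(T^m-I)^2=0$. Thus the eigenvalues lie on the unit circle, and
the spaces $A_\lambda$ are mutually orthogonal for the $T$-invariant form $Q_z$. We
treat them one at a time.

\smallskip
\emph{The case $\lambda=1$.} We have $V_m=VL$ with $L=I+T+\dots+T^{m-1}$, so
\eqref{eq:square} says that $V(T-I)L^2=0$. On $A_1$ the operator $L$ is invertible.
Hence $VT=V$ and $V_m=mV$ on $A_1$. By \eqref{eq:Qz} and (S1),
\[Q_z(a,a)=\frac{|1-z|^2}{m}\sum_em_e\,|\gamma_e\cdot a|^2\qquad(a\in A_1).\]
This form is positive semi-definite with radical $A_1\cap W_1$. The quotient by the
radical has type $(1,1)$, so it contributes $n_+(Q_z|_{A_1})$ copies of the inner
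number $1$. By (S2) the radical is the invariant part of $H^1(C)$, which is
$H^1(E)$. It contributes $g$ copies of the inner number $1$ and $g+c$ copies of the
outer number $2$.

\smallskip
\emph{The case $\lambda=e^{-2\pi\ii\alpha}$, $0<\alpha<1$.} We must show that the
numbers of inner and of outer spectral numbers of $A_\lambda$ are the positive and
the negative index of $Q_z|_{A_\lambda}$. By \eqref{eq:ident}, the map
$j\colon H_1(\Sg)_\lambda\to A_\lambda$ is an isomorphism and $V=j^{-1}(T-I)$ on
$A_\lambda$. The form $\langle a,b\rangle=\ii\,(j^{-1}a)\cdot\ol b$ is
non-degenerate on $A_\lambda$, because the intersection pairing is perfect and
$T$-invariant. Formula \eqref{eq:Qz} becomes
\[Q_z(a,b)=\langle p(T)a,b\rangle,\qquad p(T)=-\ii(1-z)(I-\ol zT^{-1})(T-I).\]
Using $1-e^{2\pi\ii y}=-2\ii e^{\pi\ii y}\sin\pi y$ three times, we find
\[p(\lambda)=8\sin(\pi s)\,\sin(\pi\alpha)\,\sin(\pi(\alpha-s)).\]
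This is a non-zero real number with the sign of $\alpha-s$. So $p(T)$ is invertible
on $A_\lambda$, and $Q_z$ is non-degenerate there.

By the definition of $W_\bullet$, the orthogonal complement of $(W_0)_\lambda$ for
$\langle\ ,\ \rangle$ is $(W_1)_\lambda$. The same holds for $Q_z$, since $p(T)$
maps $(W_0)_\lambda$ onto itself. Thus $(W_0)_\lambda$ is isotropic. If $q$ is its
dimension, then $\dim(W_2/W_1)_\lambda=q$, and each index of $Q_z|_{A_\lambda}$
equals $q$ plus the corresponding index of the form induced on $(W_1/W_0)_\lambda$.
On the side of the spectrum, the weights $2$ and $0$ contribute $q$ copies of the
pair $\{\alpha,\alpha+1\}$, and each pair has one inner and one outer member.

It remains to consider $(W_1/W_0)_\lambda=H^1(\widetilde C)_\lambda$. By (S2), $T$
acts on it as the scalar $\lambda$, and the induced form is
\[p(\lambda)\cdot\ii\int_{\widetilde C}a\wedge\ol b.\]
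The parts $H^{1,0}$ and $H^{0,1}$ are orthogonal. On $H^{1,0}$ the spectral number
is $\alpha$, and the form is definite with the sign of $\alpha-s$. On $H^{0,1}$ the
spectral number is $\alpha+1$, and the form is definite with the sign of
$s-\alpha$. In both cases the sign is positive exactly when the number is inner.
\end{proof}

\subsection{Indices and the fractured spectrum}\label{ss:frct}
Identify the link $M$ with $\p N$, and let $U=\ker(H_1(\Sg)\to H_1(M))$. The
fractured Seifert form of \cite{BN3} is the real bilinear form $S$ on $U$ defined
as follows: $S(x,y)$ is the intersection number of a $2$-chain in $M$ bounded by
$x$ with the push-off of $y$ to a page on the positive side of $\Sg$. The
\emph{fractured spectrum} $\Spc\subset(0,2]$ is the spectrum that \cite{Ne,BN1}
attach to $S$.

That construction applies to any non-degenerate real bilinear form $S$ whose
monodromy $T$, defined by $S(x,y)=S(Ty,x)$, has its eigenvalues on the unit circle.
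For each spectral number $\alpha$, the number $e^{2\pi\ii\alpha}$ is an eigenvalue.
We need just one fact of linear algebra about it, \cite[Corollary 4.15]{BN1}: if
$0<s<1$ and $z=e^{2\pi\ii s}$ is not an eigenvalue, then the numbers of spectral
numbers in $(s,s+1)$ and outside $[s,s+1]$ are, respectively, the negative and the
positive index of $(1-z)S+(1-\ol z)S^t$.

\begin{lemma}\label{lem:frct}
For $s$ and $z$ as in Proposition~\ref{prop:hodge},
\[|\Spc\cap(s,s+1)|=n_+(Q_z),\qquad|\Spc\sm[s,s+1]|=n_-(Q_z).\]
\end{lemma}
\begin{proof}
(Cf.\ \cite[Section 5.2]{BN3}.) The proof of Lemma~\ref{lem:coker} identifies the
boundary map $H_2(M,\Sg)\to H_1(\Sg)$ with $V$. Hence $U=\im V$. The chain
$\phi([0,1]\times a)$, capped off by disks in $\p_hN$, has boundary $Va$ and meets
each intermediate page in a copy of $a$. Therefore
\[S(Va,y)=-\,y\cdot a\qquad(a\in A,\ y\in U).\]
So $S$ is non-degenerate, and by \eqref{eq:ident} its monodromy is $T|_U$. In a
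real basis of $A$, the pull-back of $S$ by the surjection $V\colon A\to U$ has the
matrix $-Q^t$. Hence $(1-z)S+(1-\ol z)S^t$ pulls back to the transpose of $-Q_z$,
which has the same indices as $-Q_z$.
\end{proof}

\section{Semicontinuity}

\subsection{Deformations of germs}\label{ss:def}
We work in the setting of \cite[Section 6.3]{BN3}. Let $X_t\subset\C^d$ be a flat
family of surfaces with isolated singularities, for $t\in\C$ near $0$. Let
$f_t\colon X_t\to\C$ be the restrictions of a holomorphic function on the total
space. We assume that each $f_t$ has isolated critical points, and that $f_0$ has a
single one, $x_0$, with $f_0(x_0)=0$.

Fix a ball $B_0$ and a disk $D$ of radius $\eta$ which define the Milnor tube of
$f_0$ at $x_0$, and then take $t\neq0$ sufficiently small. We identify
$X_t\cap\p B_0$ with the link $M_0$ of $(X_0,x_0)$. Let $x_1,\dots,x_k$ be the
critical points of $f_t$ on $f_t^{-1}(0)\cap B_0$. Choose small disjoint balls
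$B_i$ around them, and put $M_i=X_t\cap\p B_i$. The space
\[W=\ol{X_t\cap B_0\sm(B_1\cup\dots\cup B_k)}\]
may be singular, and $\p W=M_0\sqcup\dots\sqcup M_k$. The irregularities of
\cite{BN3} are
\begin{align*}
\Irr_1&=\dim\ker\big(H_1(\p W)\to H_1(W)\big)-\sum_{i=1}^kb_1(M_i),\\
\Irr_2&=\dim\coker\big(H_2(\p W)\to H_2(W)\big).
\end{align*}
We abbreviate $\Irr=\Irr_1+\Irr_2$. From now on the index $0$ marks the invariants
of the germ $(f_0,x_0)$, and an index $i\ge1$ those of $(f_t,x_i)$.

\begin{lemma}\label{lem:deform}
The set $N_t=X_t\cap B_0\cap f_t^{-1}(D)$ is a tube, its variation form is
isomorphic to $Q^0$, and
\[\dim H_2(N_t,\p N_t)-\sum_{i=1}^kb_1(M_i)=\Irr.\]
\end{lemma}
\begin{proof}
By flatness the family is smooth along $X_0\sm\{x_0\}$. The conditions of
Definition~\ref{def:tube} along $\p B_0$ and over $\p D$ are open, so $N_t$ is a
tube. By Ehresmann's theorem, neither the map $f_t\colon\p N_t\to D$ nor the pair of
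spaces in \eqref{eq:retract} depends on $t$, up to diffeomorphism. The map
determines the variation form, which is therefore that of $f_0$. The statement
about the pair shows that $N_t$ satisfies \eqref{eq:retract}. Hence
\[H_2(N_t,\p N_t)\cong H_2(X_t\cap B_0,M_0)\cong H_2(W,\p W).\]
The first isomorphism is \eqref{eq:ball}. For the second, add to $M_0$ the disjoint
contractible sets $X_t\cap B_i$, which does not change the relative $H_2$, and
excise. Finally, the exact sequence of $(W,\p W)$ gives
$\dim H_2(W,\p W)=\Irr+\sum_{i=1}^kb_1(M_i)$.
\end{proof}

\subsection{Semicontinuity of $\Spc$ and $\SpM$}
Put
\[\Delta_1=g_0-\sum_{i=1}^kg_i,\qquad\Delta_2=c_0+g_0-\sum_{i=1}^k(c_i+g_i).\]
Part (a) of the next theorem is \cite[Theorem 6.4.1]{BN3}. Part (b) is
\cite[Theorem 6.6.1]{BN3}, with $\Delta_1$ corrected.

\begin{theorem}\label{thm:main}
Let $s\in[0,1]$, and suppose that $e^{2\pi\ii s}$ is not an eigenvalue of the
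monodromy of $f_0$ at $x_0$.

{\rm(a)} The fractured spectra satisfy
\begin{align*}
|\Spc^0\cap(s,s+1)|&\ge\sum_{i=1}^k|\Spc^i\cap(s,s+1)|-\Irr,\\
|\Spc^0\sm[s,s+1]|&\ge\sum_{i=1}^k|\Spc^i\sm[s,s+1]|-\Irr.
\end{align*}

{\rm(b)} The Hodge spectra satisfy
\begin{align*}
|\SpM^0\cap(s,s+1)|&\ge\sum_{i=1}^k|\SpM^i\cap(s,s+1)|-\Irr+\Delta_1,\\
|\SpM^0\sm[s,s+1]|&\ge\sum_{i=1}^k|\SpM^i\sm[s,s+1]|-\Irr+\Delta_2.
\end{align*}
\end{theorem}
\begin{proof}
A small change of $s$ does not affect the left hand sides, because $s$ and $s+1$
are not spectral numbers of $f_0$. It cannot decrease the right hand sides, because
$(s,s+1)$ and $\R\sm[s,s+1]$ are open. So, as in \cite{BNR,BN3}, we may assume that
$0<s<1$ and that $z=e^{2\pi\ii s}$ is not an eigenvalue of any of the $k+1$
monodromies. By Lemma~\ref{lem:deform}, Theorem~\ref{thm:index} applied to $N_t$
gives
\[n_\pm(Q^0_z)\ge\sum_{i=1}^kn_\pm(Q^i_z)-\Irr.\]
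This is (a) by Lemma~\ref{lem:frct}, and it is (b) by Proposition~\ref{prop:hodge}.
\end{proof}

\subsection{Special cases of Theorem~\ref{thm:main}}
As observed in \cite{BN3}, the correction terms disappear when only the function
moves.

\begin{corollary}
If $X_t=X_0$ and $f_t(x_0)=0$ for all $t$, then Theorem~\ref{thm:main} holds with
$\Irr=\Delta_1=\Delta_2=0$.
\end{corollary}
\begin{proof}
Here $X_t\cap B_0$ is a cone over $M_0$, so $\dim H_2(N_t,\p N_t)=b_1(M_0)$. If
$X_0$ is singular at $x_0$, then $x_0$ is one of the points $x_1,\dots,x_k$. At a
smooth point of the surface, $c$, $g$ and $b_1(M)$ all vanish.
\end{proof}

We end by showing that $\Delta_1$ cannot be replaced by $c_0-\sum_{i=1}^kc_i$, the
value printed in \cite{BN3}.

\begin{example}\label{ex:misprint}
Let $X_t=\{x^3+y^3+xyw+w^3(w+t)=0\}\subset\C^3$ and $f_t=w$. At the origin $X_0$ has
the cusp singularity $T_{3,3,4}$, so $c_0=1$, $g_0=0$ and $b_1(M_0)=1$. For small
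$t\ne0$ the origin is a simple elliptic singularity of $X_t$, so $c_1=0$, $g_1=1$
and $b_1(M_1)=2$. The zero fiber is always $\{x^3+y^3=0\}$. Hence $k=1$, and both
Milnor fibers have first Betti number $4$ and three boundary circles.

The only other critical point of $f_t$ in $N_t$ is a Morse point over $w=-t$. The
splitting in the proof of Theorem~\ref{thm:index} gives $\dim H_2(N_t,\Sg)=4+1$.
Lemma~\ref{lem:coker}, applied to the contractible Milnor tube of $f_0$, gives
$\rank V=4-b_1(M_0)=3$. For $N_t$ we thus have $\rank\tau\ge3$, so
$\dim H_2(N_t,\p N_t)\le2=b_1(M_1)$. Therefore $\Irr=0$.

Take any admissible $s\in(0,1)$. Since $c_0=1$, one of the four elements of
$\SpM^0$ is $2$, so $|\SpM^0\cap(s,s+1)|\le3$. On the other hand $\SpM^1$ contains
the number $1$ at least three times. One copy comes from $g_1=1$. Two more come
from $W_2/W_1\cong Z^*$, because the boundary circles span a $T$-fixed plane in
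$Z$. With $c_0-c_1=1$ in place of $\Delta_1$, the first inequality of
Theorem~\ref{thm:main}(b) would give $3\ge3+1$.
\end{example}

\end{document}
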